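\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ot}{\otimes}
\newcommand{\two}{\mathrm{II}_1}
\DeclareMathOperator{\Ang}{Ang}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Angles between intermediate subfactors]{The possible angles between intermediate subfactors of an irreducible subfactor}
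\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two intermediate subfactors of an irreducible inclusion of $\two$ factors with finite index meet in finitely many angles, in the sense of Sano and Watatani. We determine which numbers arise in this way: every number in $(0,\pi/2)$ does, already inside the hyperfinite factor. The examples come from a family of quadrilaterals of index $192$, built from the cubic lattice, whose angles depend continuously on a real parameter. We also bound all angles from below in terms of the index. It follows that a set of angles can be realized with bounded index if and only if it is bounded away from zero.
\end{abstract}

\maketitle

\section*{Introduction}

This article is about the \emph{angles between two subfactors}. Take an inclusion $N\subset M$ of $\two$ factors with finite index and two factors $P,Q$ lying between $N$ and $M$. The subspaces $L^2(P)$ and $L^2(Q)$ of $L^2(M)$ meet in finitely many principal angles. Those strictly between $0$ and $\pi/2$ form a set $\Ang(P,Q)$, which is empty exactly when the conditional expectations onto $P$ and $Q$ commute.

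Sano and Watatani \cite{SW} introduced these angles in 1994 as a companion to the index of Jones \cite{J83}. The index measures the size of one subfactor, while the angles measure the relative position of two. As with the index, a basic problem is to find the possible values. The case of interest is that of an \emph{irreducible} inclusion, $N'\cap M=\C$, since otherwise one may move $P$ around by unitaries of the relative commutant. In the irreducible case no such motion exists: Watatani \cite{W} proved that there are only finitely many intermediate subfactors.

Earlier work on the irreducible case has mainly revealed rigidity. Outer actions of dihedral groups give the rational multiples of $\pi$. Grossman and Jones \cite{GJ} showed that there are only two noncommuting quadrilaterals whose four sides have no extra structure. Grossman and Izumi \cite{GI} classified the noncommuting quadrilaterals whose sides have index at most $4$, and they computed the angles in further families of finite depth. Bisch and Lim \cite{BL} recently studied a class of quadrilaterals which turns out to exist only at integer values of its parameter. A different, scalar valued angle was investigated by Bakshi, Das, Liu and Ren \cite{BDLR}. Inclusions of finite depth can contribute only countably many angles (Remark \ref{RemDepth}). To our knowledge, it has remained open whether the set of all angles is countable, and no angle with transcendental cosine was known.

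We show that there is no restriction on the values at all. For each $\phi\in\R$ we construct an irreducible quadrilateral of hyperfinite factors with $[M:P]=3$, $[M:Q]=4$ and $[M:N]=192$, in which the squared cosines of the angles are the nonzero numbers among
\[
\frac13,\qquad \frac23,\qquad \frac{1\pm\cos\phi}{3},\qquad \frac{1\pm\sin\phi}{3}
\]
(Theorem \ref{ThmFamily}). From this family we obtain every angle in $(0,\pi/2)$, and indeed any finitely many angles at once (Theorem \ref{ThmAll}). Small angles force a large index: every angle $\theta$ of an irreducible inclusion of index $d$ satisfies $\sin\theta\geq(22d^{3/2})^{-d}$ (Theorem \ref{ThmGap}).

The construction transfers the problem to a crystallographic group. Our inclusion has the form $R^H\subset R\rtimes K$ studied by Bisch and Haagerup \cite{BH}, and the finite groups $H$ and $K$ are stabilizers in the rotation group of the cubic lattice. The standard invariant of such an inclusion depends on a $3$-cocycle of the group generated by $H$ and $K$ modulo inner automorphisms, see Bisch, Das and Ghosh \cite{BDG}. We use a multiple of the Euclidean volume. The new point is that two intermediate subfactors can detect it. The angle operator becomes an adjacency operator on the square separating two neighbouring cubes, twisted by a phase proportional to the volume of the double pyramid over this square.

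Section \ref{SectQuad} recalls quadrilaterals and their angles. In Section \ref{SectAction} we construct the group action, and in Section \ref{SectLattice} we associate four factors to the cubic lattice and compute their angles. The set of all angles is determined in Section \ref{SectAll}. The lower bound is proved in Section \ref{SectGap}, which is independent of the construction.

\section{Quadrilaterals of factors}\label{SectQuad}

We refer to \cite{J83}, \cite{PP} and \cite{JS} for the following standard facts. Let $N\subset M$ be $\two$ factors with $d=[M:N]<\infty$. We write $\tr$ for the normalized trace. For a von Neumann subalgebra $P\subset M$, we denote by $E_P$ the trace preserving conditional expectation and by $e_P$ the projection of $L^2(M)$ onto $L^2(P)$. The basic construction $M_1=\langle M,e_N\rangle$ is a $\two$ factor with $E_M(e_N)=1/d$. The algebra $N'\cap M_1$ of $N$-bimodule endomorphisms of $L^2(M)$ is finite dimensional. There is a \emph{Pimsner--Popa basis}, that is, a finite family $b_i\in M$ with $\sum_i b_ie_Nb_i^*=1$. It satisfies
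\[
x=\sum_i b_iE_N(b_i^*x)=\sum_iE_N(xb_i)b_i^*,\qquad x\in M.
\]

If a finite group $F$ acts outerly on a $\two$ factor $B$, then $B^F$ is a $\two$ factor, we have $[B^{F'}:B^F]=[F:F']$ for every subgroup $F'$, and every irreducible representation of $F$ occurs in $B$. By Connes' theorem \cite{C}, every $\two$ subfactor of a hyperfinite $\two$ factor is hyperfinite.

Assume now that $N\subset M$ is irreducible. Then every intermediate von Neumann algebra is a factor. Two intermediate subfactors $P,Q$ form an \emph{irreducible quadrilateral} if $P\cap Q=N$ and $P\vee Q=M$. Its \emph{index} is $[M:N]$.

\begin{definition}[\cite{SW}]
For intermediate subfactors $P$ and $Q$, we put
\[
\Ang(P,Q)=\{\theta\in(0,\pi/2)\mid \cos^2\theta\text{ is an eigenvalue of }e_Qe_Pe_Q\}.
\]
\end{definition}

We leave out the angle $\pi/2$, which plays no role here. The operator $e_Qe_Pe_Q$ lies in $N'\cap M_1$, so its spectral projections are polynomials in it. Hence its eigenvalues on $L^2(Q)$ are those of the linear map
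\[
T=E_QE_P|_Q\colon Q\to Q.
\]
Replacing $N$ and $M$ by $P\cap Q$ and $P\vee Q$ turns any pair of intermediate subfactors into an irreducible quadrilateral. This does not change the angles and does not increase the index.

The following standard lemma will be used to check irreducibility.

\begin{lemma}\label{LemIntertwiner}
Let $\gamma$ be an outer action of a finite group $F$ on a $\two$ factor $B$. Let $\tilde B\supset B$ be a von Neumann algebra and $\beta\colon B\to\tilde B$ a unital $*$-homomorphism. If $a\in\tilde B$ satisfies $ba=a\beta(b)$ for all $b\in B^F$, then $a=\sum_{h\in F}a_h$ with elements $a_h\in\tilde B$ such that $\gamma_h(b)a_h=a_h\beta(b)$ for all $b\in B$.
\end{lemma}

\begin{proof}
Let $E=|F|^{-1}\sum_h\gamma_h$, let $(b_i)$ be a Pimsner--Popa basis of $B$ over $B^F$, and put $a_h=|F|^{-1}\sum_i\gamma_h(b_i)\,a\,\beta(b_i^*)$. For $b\in B$ we have
\[
|F|\,\gamma_h(b)a_h=\sum_{i,j}\gamma_h(b_j)E(b_j^*bb_i)\,a\,\beta(b_i^*)=\sum_j\gamma_h(b_j)\,a\,\beta(b_j^*b)=|F|\,a_h\beta(b).
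\]
Moreover $\sum_ha_h=\sum_iE(b_i)\,a\,\beta(b_i^*)=a$.
\end{proof}

\section{A twisted action of the rotation group of the cubic lattice}\label{SectAction}

Let $O$ be the group of the $24$ rotations of $\R^3$ preserving $\Z^3$. We turn $\cN=\Z^3\times\Z^3$ into a nilpotent group by means of the cross product:
\[
(v,A)(v',A')=(v+v',\,A+A'+v\times v').
\]
The group $O$ acts on $\cN$ by the automorphisms $r(v,A)=(rv,rA)$. Let $\Gamma\subset\cN\rtimes O$ be the subgroup of all $g=(v,A,r)$ with $v\in2\Z^3$. It acts on $\cN$ and on $\Z^3$ by
\[
g(c,C)=(v,A)(rc,rC),\qquad gc=v+rc.
\]
The kernel of the second action is $\Gamma_0=\{(0,A,1)\}\cong\Z^3$, and $\Gamma/\Gamma_0=2\Z^3\rtimes O$.

An element $\tilde c=(c,C)\in\cN$ is called a \emph{lift} of the point $c\in\Z^3$. We write $A+\tilde c=(c,A+C)$ for the action of $\Gamma_0$, which is simply transitive on the lifts of $c$. Therefore the stabilizer of $\tilde c$ in $\Gamma$ is mapped isomorphically onto the stabilizer of $c$ in $\Gamma/\Gamma_0$. In particular, it is finite and meets $\Gamma_0$ trivially.

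A lift $\tilde c$ can be transported along a straight segment to any point $d\in\Z^3$, by putting
\[
\tilde c[d]=\tilde c\,(d-c,0).
\]
The definitions give $\tilde c[c]=\tilde c$, $\;g(\tilde c[d])=(g\tilde c)[gd]$ and
\begin{equation}\label{EqTransport}
\tilde c[d][e]=B(c,d,e)+\tilde c[e],
\end{equation}
where
\[
B(c,d,e)=(d-c)\times(e-d)=c\times d+d\times e+e\times c.
\]
In particular, $\tilde c[d][c]=\tilde c$.

We now let $\Gamma$ act on a factor in such a way that precisely $\Gamma_0$ acts by inner automorphisms. Taking a crossed product by a normal subgroup is the usual method of producing a prescribed $3$-cocycle, compare \cite{J80} and \cite{S}. We only need the explicit formulas below.

Let $\sigma$ be the Bernoulli shift of $\Gamma$ on $R_0=\bigotimes_\Gamma M_2(\C)$, which is an outer action. The crossed product
\[
R=R_0\rtimes_\sigma\Gamma_0
\]
is a hyperfinite $\two$ factor by \cite{C}. We denote its canonical unitaries by $u_B$, $B\in\Z^3$. Fix $\phi\in\R$ and put $\chi(k)=e^{i\phi k/4}$ for $k\in\Z$.

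\begin{lemma}\label{LemAction}
There is an action $\alpha$ of $\Gamma$ on $R$ such that for $g=(v,A,r)$
\[
\alpha_g|_{R_0}=\sigma_g,\qquad \alpha_g(u_B)=\chi(v\cdot rB)\,u_{rB}.
\]
We have $\alpha_{(0,A,1)}=\Ad u_A$, and $\alpha_g$ is outer for $g\notin\Gamma_0$.
\end{lemma}

\begin{proof}
We have $g(0,B,1)g^{-1}=(0,rB,1)$, and $B\mapsto\chi(v\cdot rB)$ is a character. Hence the formulas define an automorphism of $R$. If $g'=(v',A',r')$, then $gg'$ has translation part $v+rv'$, and
\[
(v+rv')\cdot rr'B=v\cdot rr'B+v'\cdot r'B.
\]
Thus $\alpha$ is an action. The formula for $\alpha_{(0,A,1)}$ holds on $R_0$ and on all $u_B$.

Let $g\notin\Gamma_0$, and suppose that $a=\sum_Ba_Bu_B$ satisfies $\alpha_g(b)a=ab$ for all $b\in R_0$. Then $\sigma_g(b)a_B=a_B\sigma_{(0,B,1)}(b)$ for all $b\in R_0$. Since $\sigma$ is outer, every $a_B$ vanishes.
\end{proof}

To three points $c,d,e\in\Z^3$ we attach the unitary
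\[
w(c,d,e)=\chi(\det(c,d,e))\,u_{B(c,d,e)}.
\]
These unitaries commute with each other. Exchanging two arguments replaces $w$ by $w^*$.

\begin{lemma}\label{LemTriangle}
For $g\in\Gamma$ and $a,b,c,d,e\in\Z^3$, we have
\[
\alpha_g(w(c,d,e))=w(gc,gd,ge)
\]
and
\begin{equation}\label{EqTetra}
w(b,c,d)\,w(a,c,d)^*\,w(a,b,d)\,w(a,b,c)^*=\chi(\det(b-a,c-a,d-a)).
\end{equation}
\end{lemma}

\begin{proof}
Put $B=B(c,d,e)$ and $g=(v,A,r)$. Then $\det(c,d,e)=c\cdot B$ and $B(gc,gd,ge)=rB$. Consequently
\[
\det(gc,gd,ge)=(v+rc)\cdot rB=\det(c,d,e)+v\cdot rB,
\]
which proves the first claim. On the left hand side of \eqref{EqTetra}, the alternating sum of the four vectors $B$ is zero. The alternating sum of the four determinants is the expansion of $\det(b-a,c-a,d-a)$.
\end{proof}

\section{Associating factors to the cubic lattice}\label{SectLattice}

Consider the tiling of $\R^3$ by cubes with vertices in $2\Z^3$, and identify each cell with its midpoint. The set $\cX$ of \emph{cubes} consists of the points of $\Z^3$ with three odd coordinates. The set $\cY$ of \emph{edges} consists of the points with exactly one odd coordinate, and $\cZ=2\Z^3$ is the set of \emph{vertices}. We also use the set $\cW=\cZ\times\{1,2,3\}$ of vertices with a chosen coordinate axis, where $\Gamma$ permutes the axes through $O$. A lift of $(z,\ell)\in\cW$ is a pair $(\tilde z,\ell)$.

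For a cell $s$, let $C(s)\subset\cX$ be the set of cubes containing it. We put $C(z,\ell)=C(z)$. For $\cX$, $\cY$, $\cZ$, $\cW$ respectively, the sets $C(s)$ have $1$, $4$, $8$, $8$ elements. In each case $\Gamma$ is transitive on the set of all lifts, and the stabilizer of a lift $\tilde s$ has order $24$, $8$, $24$, $8$ respectively. This stabilizer is transitive on $C(s)$. For $\cW$ it is simply transitive, because a nontrivial rotation about a diagonal of a cube preserves no coordinate axis.

\begin{definition}
Let $\mathcal S$ be one of the four sets above. We denote by $\cA(\mathcal S)$ the algebra of all functions $a$ which assign to each lift $\tilde s$ of an element $s\in\mathcal S$ a matrix $(a(\tilde s)_{xx'})_{x,x'\in C(s)}$ over $R$, such that
\[
a(g\tilde s)_{gx,gx'}=\alpha_g(a(\tilde s)_{xx'}),\qquad g\in\Gamma.
\]
We put $N=\cA(\cX)$, $Q=\cA(\cY)$, $P=\cA(\cZ)$ and $M=\cA(\cW)$.
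\end{definition}

Evaluation at one lift $\tilde s$ identifies $\cA(\mathcal S)$ with the fixed point algebra of $R\ot B(\ell^2(C(s)))$ under the stabilizer of $\tilde s$. This finite group acts outerly by Lemma \ref{LemAction}. So $\cA(\mathcal S)$ is a hyperfinite $\two$ factor. Its trace is the trace of any diagonal entry $a(\tilde s)_{xx}$, since $\Gamma$ is transitive on the pairs $(\tilde s,x)$. Note also that
\begin{equation}\label{EqInner}
a(A+\tilde s)_{xx'}=u_A\,a(\tilde s)_{xx'}\,u_A^*.
\end{equation}

We embed $N$ into $P$ and into $Q$ as diagonal matrices, putting
\[
n(\tilde z)_{xx}=n(\tilde z[x]),\qquad n(\tilde y)_{xx}=n(\tilde y[x]).
\]
We embed $P$ into $M$ as the functions which do not depend on the axis. To embed $Q$, observe that $C(z)$ is the disjoint union of the sets $C(y)$ for the two edges $y$ at $z$ with direction $\ell$. For $q\in Q$, let $j(q)(\tilde z,\ell)$ be block diagonal for this decomposition, with entries
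\begin{equation}\label{EqJ}
j(q)(\tilde z,\ell)_{xx'}=w(z,y,x)^*\,q(\tilde z[y])_{xx'}\,w(z,y,x'),\qquad x,x'\in C(y).
\end{equation}
By Lemma \ref{LemTriangle}, $j$ is a unital $*$-homomorphism from $Q$ to $M$. For $n\in N$, equations \eqref{EqTransport} and \eqref{EqInner} give
\[
w(z,y,x)^*\,n(\tilde z[y][x])\,w(z,y,x)=n(\tilde z[x]).
\]
So the two resulting embeddings of $N$ into $M$ agree. We identify $Q$ with $j(Q)$ and obtain $N\subset P,Q\subset M$.

\begin{lemma}\label{LemIndex}
The inclusion $N\subset M$ is irreducible. We have $[M:N]=192$, $[M:P]=3$ and $[M:Q]=4$.
\end{lemma}

\begin{proof}
Fix $(\tilde z,\ell)$ and $x\in C(z)$. Let $K$ be the stabilizer of $(\tilde z,\ell)$, and let $H$ be the stabilizer of $\tilde x=\tilde z[x]$. Since $K$ is simply transitive on $C(z)$, we have
\[
M\cong(R\ot B(\ell^2(K)))^K\cong R\rtimes K.
\]
The diagonal matrices in $M$ correspond to $R$ by taking the entry at $(x,x)$, and $N$ corresponds to $R^H$. Hence $[M:N]=24\cdot8$.

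The algebra $P$ is the fixed point algebra of the stabilizer of $\tilde z$, which contains $K$ with index $3$. Thus $[M:P]=3$.

Let $y$ be an edge at $z$ with direction $\ell$, and let $K_0\subset K$ be its stabilizer, of order $4$. The block diagonal matrices in $M$ form the subfactor $R\rtimes K_0$ of index $2$. Restrict them to the block $C(y)$ and conjugate by the $K_0$-invariant diagonal matrix with entries $w(z,y,x')$, $x'\in C(y)$. This identifies them with $(R\ot B(\ell^2(C(y))))^{K_0}$. By \eqref{EqJ}, it identifies $Q$ with the fixed point algebra of the stabilizer of $\tilde z[y]$, which has order $8$. So $[M:Q]=2\cdot2$.

Finally, let $m\in N'\cap M$ and $a=m(\tilde z,\ell)_{xx'}$. Choose $g\in\Gamma$ with $g\tilde x=\tilde z[x']$, taking $g=1$ if $x'=x$. Then $ba=a\alpha_g(b)$ for all $b\in R^H$. Write $a=\sum_{h\in H}a_h$ as in Lemma \ref{LemIntertwiner}. If $a_h\neq0$, then $\alpha_{hg^{-1}}$ is inner, so $hg^{-1}\in\Gamma_0$ and $x'=gx=hx=x$. In that case $g=1$ and $h\in H\cap\Gamma_0=\{1\}$, so that $a$ is central in $R$. As $x$ was arbitrary, $m(\tilde z,\ell)$ is a diagonal matrix with scalar entries. These entries are all equal, because $K$ is transitive on $C(z)$.
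\end{proof}

Next we compute $T=E_QE_P|_Q$. For $m\in M$, we have
\begin{align*}
E_P(m)(\tilde z)&=\frac13\sum_{\ell=1}^3m(\tilde z,\ell),\\
E_Q(m)(\tilde y)_{xx'}&=\frac12\sum_{z}w(z,y,x)\,m(\tilde y[z],\ell_y)_{xx'}\,w(z,y,x')^*,
\end{align*}
where $z$ runs through the two endpoints of $y$, and $\ell_y$ is the direction of $y$. Indeed, these formulas define trace preserving maps onto $P$ and $Q$ which are bimodular and restrict to the identity there. For $Q$, this follows from \eqref{EqJ} and $\tilde y[z][y]=\tilde y$.

For cubes $x,x'$, let $Y(x,x')$ be the set of their common edges. Given $q\in Q$, a lift $\tilde x$ and a cube $x'$, define a function $\xi_q\colon Y(x,x')\to R$ by
\[
\xi_q(y)=q(\tilde x[y])_{xx'}\,w(x,y,x').
\]
Let $F$ be the stabilizer of the pair $(\tilde x,x')$. Then $\xi_q(gy)=\alpha_g(\xi_q(y))$ for $g\in F$. The assignment $(\tilde x,x',y)\mapsto(\tilde x[y],x,x')$ is an equivariant bijection onto the set indexing all matrix entries of $q$. Hence $q\mapsto\xi_q$ gives a linear isomorphism
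\begin{equation}\label{EqDecomp}
Q\cong\bigoplus_{(\tilde x,x')}\{\xi\colon Y(x,x')\to R\mid \xi\text{ is $F$-equivariant}\},
\end{equation}
where the sum runs over representatives of the $\Gamma$-orbits of pairs with $Y(x,x')\neq\emptyset$.

\begin{lemma}\label{LemT}
The map $T$ preserves each summand of \eqref{EqDecomp} and acts on it by
\[
(T\xi)(y)=\frac16\sum_{z}\sum_{y'}\chi\bigl(\det(z-x,\,y'-y,\,x'-x)\bigr)\,\xi(y').
\]
Here $z$ runs through the endpoints of $y$, and $y'$ runs through the edges in $Y(x,x')$ having $z$ as an endpoint.
\end{lemma}

\begin{proof}
Put $\tilde y=\tilde x[y]$. By \eqref{EqJ} and the formulas for the two expectations, $(Tq)(\tilde y)_{xx'}$ is $\frac16$ times the sum over the indicated pairs $(z,y')$ of
\[
w(z,y,x)\,w(z,y',x)^*\;q(\tilde y[z][y'])_{xx'}\;w(z,y',x')\,w(z,y,x')^*.
\]
Put $W=w(x,y,z)\,w(x,z,y')$. The two unitaries on the left multiply to $W^*$. Using \eqref{EqTransport} twice and then \eqref{EqInner}, we find
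\[
q(\tilde y[z][y'])_{xx'}=W\,q(\tilde x[y'])_{xx'}\,W^*=W\,\xi_q(y')\,w(x,y',x')^*\,W^*.
\]
So the pair $(z,y')$ contributes $\frac16\,\xi_q(y')\,\kappa$ to $\xi_{Tq}(y)$, where
\[
\kappa=w(x,y',x')^*\,W^*\,w(z,y',x')\,w(z,y,x')^*\,w(x,y,x').
\]
Denote the left hand side of \eqref{EqTetra} by $\Delta(a,b,c,d)$. Comparing factors shows that $\kappa=\Delta(x,z,y',x')\,\Delta(x,z,y,x')^*$. By \eqref{EqTetra}, this is the scalar $\chi(\det(z-x,y'-y,x'-x))$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{ThmFamily}
For every $\phi\in\R$, the hyperfinite $\two$ factors $N\subset P,Q\subset M$ form an irreducible quadrilateral with $[M:N]=192$, $[M:P]=3$ and $[M:Q]=4$. The spectrum of $e_Qe_Pe_Q$ is
\[
\Bigl\{0,\frac13,\frac23,1\Bigr\}\cup\Bigl\{\frac{1\pm\cos\phi}3,\ \frac{1\pm\sin\phi}3\Bigr\}.
\]
\end{theorem}

\begin{proof}
There are three summands in \eqref{EqDecomp}. The two cubes may coincide, share exactly one edge, or share a face.

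If $x'=x$, then $F$ is the rotation group of the cube and all phases in Lemma \ref{LemT} equal $1$. So $T$ acts by the scalar matrix $\frac16J^*J$, where $J$ is the $8\times12$ incidence matrix of vertices and edges of a cube. Now $JJ^*-3$ is the adjacency matrix of the cube graph, with eigenvalues $3,1,-1,-3$. Hence $\frac16J^*J$ has the eigenvalues $1,\frac23,\frac13,0$. Each of them occurs on equivariant functions, because $R$ contains every irreducible representation of $F$. The eigenvalue $1$ belongs to the constant functions. Their values lie in $R^F$, and they correspond exactly to the elements of $N$.

If $x$ and $x'$ share exactly one edge, then Lemma \ref{LemT} gives $T\xi=\frac13\xi$.

If they share a face, we may take $x=(1,1,-1)$ and $x'=(1,1,1)$. The common edges are
\[
y_0=(1,0,0),\quad y_1=(2,1,0),\quad y_2=(1,2,0),\quad y_3=(0,1,0).
\]
The group $F$ is cyclic of order $4$, with a generator $g$ such that $gy_k=y_{k+1}$. The edges $y_0$ and $y_1$ meet in $z=(2,0,0)$, and
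\[
\det(z-x,\,y_1-y_0,\,x'-x)=\det\bigl((1,-1,1),(1,1,0),(0,0,2)\bigr)=4.
\]
By rotational symmetry, each step from $y_k$ to $y_{k+1}$ gives the determinant $4$, and each step back gives $-4$. Therefore
\[
(T\xi)(y_k)=\frac16\bigl(2\xi(y_k)+e^{i\phi}\xi(y_{k+1})+e^{-i\phi}\xi(y_{k-1})\bigr).
\]
The equivariant functions are $\xi(y_k)=\alpha_g^k(b)$ with $b\in R$ arbitrary. The automorphism $\alpha_g$ has all four eigenvalues $i^m$, $0\leq m\leq3$. So $T$ has the eigenvalues $\frac13(1+\cos(\phi+m\pi/2))$ on this summand.

This gives the spectrum. It also shows that $N$ is the space of fixed points of $T$, whence $P\cap Q=N$. In particular $Q\not\subset P$. An inclusion of index $3$ has no proper intermediate subfactor, since every nontrivial index is at least $2$. Thus $P\vee Q=M$. The remaining assertions are contained in Lemma \ref{LemIndex}.
\end{proof}

\begin{corollary}\label{CorInterval}
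Every $\theta$ with $\arccos\sqrt{2/3}\leq\theta<\pi/2$ is an angle of an irreducible quadrilateral of index $192$. For $0<\phi\leq\pi/4$, the quadrilaterals of Theorem \ref{ThmFamily} are pairwise non-isomorphic.
\end{corollary}

\begin{proof}
The function $\frac13(1+\cos\phi)$ takes every value in $[0,\frac23]$. For $0<\phi\leq\pi/4$, it is the largest eigenvalue below $\frac23$.
\end{proof}

\section{Consequences for the set of all angles}\label{SectAll}

To reach small angles, we use a construction which divides $\sin^2\theta$ by any given integer.

\begin{lemma}\label{LemDilute}
Let $N\subset P,Q\subset M$ be an irreducible quadrilateral of index $d$, and let $\lambda\neq1$ be an eigenvalue of $E_QE_P|_Q$. For $n\geq1$, let $\gamma$ be the cyclic shift of $M^{\ot n}$ and put
\[
N_n=(N^{\ot n})^\gamma,\quad Q_n=(Q^{\ot n})^\gamma,\quad P_n=P\ot Q^{\ot(n-1)}.
\]
Then $N_n\subset M^{\ot n}$ is irreducible of index $nd^n$, it has $P_n$ and $Q_n$ as intermediate subfactors, and $1-(1-\lambda)/n$ is an eigenvalue of $E_{Q_n}E_{P_n}|_{Q_n}$.
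\end{lemma}

\begin{proof}
Let $0<k<n$, and let $a\in M^{\ot n}$ satisfy $\gamma^k(b)a=ab$ for all $b\in N^{\ot n}$. Choose unitaries $v_m\in N$ tending weakly to $0$, and put $b_m=v_m\ot1\ot\dots\ot1$. Then $\gamma^k(b_m)a'b_m^*\to0$ weakly for every elementary tensor $a'$, as one sees in the first tensor leg. By approximation in $L^2$, the same holds for $a$. Hence $a=0$.

So $\gamma$ defines an outer action of $\Z/n\Z$ on $N^{\ot n}$, which gives the index. Lemma \ref{LemIntertwiner} shows that $N_n'\cap M^{\ot n}=(N^{\ot n})'\cap M^{\ot n}=\C$.

Let $0\neq\xi\in Q$ satisfy $E_QE_P(\xi)=\lambda\xi$. Since $\lambda\neq1$, we have $\tr(\xi)=0$. Write $\xi^{(i)}$ for $\xi$ placed in the $i$-th leg. These elements are mutually orthogonal, so $\eta=\sum_i\xi^{(i)}$ is a nonzero element of $Q_n$. We have
\[
E_{Q^{\ot n}}E_{P_n}(\eta)=\lambda\xi^{(1)}+\xi^{(2)}+\dots+\xi^{(n)}.
\]
Averaging over the powers of $\gamma$ yields $E_{Q_n}E_{P_n}(\eta)=\frac{\lambda+n-1}{n}\,\eta$.
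\end{proof}

\begin{theorem}\label{ThmAll}
Every $\theta\in(0,\pi/2)$ is an angle of an irreducible quadrilateral of hyperfinite $\two$ factors. Its index can be chosen to be at most $n\cdot192^n$, where $n=\lceil1/(3\sin^2\theta)\rceil$. Moreover, every finite subset of $(0,\pi/2)$ is contained in the set of angles of one irreducible quadrilateral of hyperfinite $\two$ factors with finite index.
\end{theorem}

\begin{proof}
We have $\frac13\leq n\sin^2\theta<1$. Indeed, $n=1$ if $\sin^2\theta\geq\frac13$, and otherwise $n\sin^2\theta<\frac13+\sin^2\theta<\frac23$. So $\lambda=1-n\sin^2\theta$ lies in $(0,\frac23]$, and it is an eigenvalue for one of the quadrilaterals of Theorem \ref{ThmFamily}. Lemma \ref{LemDilute} produces the eigenvalue $1-\sin^2\theta$. Passing to $P_n\cap Q_n\subset P_n,Q_n\subset P_n\vee Q_n$ proves the first two assertions.

The tensor product of two irreducible quadrilaterals is again one. If $\xi$ is an eigenvector for the first, then $\xi\ot1$ is an eigenvector for the product with the same eigenvalue, and likewise for the second. This proves the last assertion.
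\end{proof}

\begin{remark}\label{RemDepth}
The angles are determined by the standard invariant of $N\subset M$ together with the projections $e_P$ and $e_Q$. There are only countably many standard invariants of finite depth, by Ocneanu rigidity \cite{ENO}, and each of them has finitely many intermediate subfactors by \cite{W}. So all but countably many angles require infinite depth.
\end{remark}

\section{Angles at bounded index}\label{SectGap}

The index in Theorem \ref{ThmAll} tends to infinity as $\theta$ tends to $0$. We show that this cannot be avoided. The argument averages an approximate derivation over a basis, in the spirit of Johnson's perturbation method \cite{Jo}.

Let $N\subset M$ be any irreducible inclusion of index $d<\infty$, with intermediate subfactors $P$ and $Q$. Regard $\cH=L^2(M)$ as an $N$-bimodule. In this section tensor products are taken over $N$, and norms of bimodule maps are operator norms. The map $x\ot y\mapsto\sqrt d\,xe_Ny$ is a unitary from $\cH\ot\cH$ onto $L^2(M_1)$, and $xy=d\,E_M(xe_Ny)$. Hence the multiplication $\mu\colon\cH\ot\cH\to\cH$ satisfies $\|\mu\|\leq\sqrt d$.

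Put
\[
\delta=(1-e_P)e_Q,\qquad L=\delta^*\delta=e_Q-e_Qe_Pe_Q.
\]
The eigenvalues of $L$ in $(0,1)$ are the numbers $\sin^2\theta$ with $\theta\in\Ang(P,Q)$. For $x,y\in Q$ we have $E_P(xy)=E_P(x)E_P(y)+E_P(\delta(x)\delta(y))$. This gives
\begin{equation}\label{EqLeibniz}
\delta(xy)=\delta(x)y+x\delta(y)-\beta(x,y),\qquad\beta(x,y)=(1+E_P)(\delta(x)\delta(y)).
\end{equation}

\begin{lemma}\label{LemRatio}
Let $t>0$ be an eigenvalue of $L$. Let $s$ be the smallest eigenvalue larger than $t$, and put $s=1$ if there is none. Then $t\geq s/(484\,d^3)$.
\end{lemma}

\begin{proof}
Let $f\leq e_Q$ be the spectral projection of $L|_{L^2(Q)}$ for $[0,t]$, and let $g=e_Q-f$. Then $f$ is a bimodule map with $f\geq e_N$, it maps $M$ into $Q$, and it commutes with $x\mapsto x^*$. We have $\|\delta f\|=\sqrt t$. Put $\epsilon=\|g\mu(f\ot f)\|$. By \eqref{EqLeibniz},
\[
\|\delta\mu(f\ot f)\|\leq2\sqrt d\sqrt t+2\sqrt d\,t\leq4\sqrt{dt}.
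\]
Since $\|\delta\xi\|^2\geq s\|g\xi\|^2$ for all $\xi\in L^2(Q)$, we obtain
\begin{equation}\label{EqEps}
\epsilon\leq4\sqrt{dt/s}.
\end{equation}

Let $(b_i)$ be a Pimsner--Popa basis of $M$ over $N$, and put $m_i=f(b_i)$. Then $m_i,m_i^*\in f(M)$ and $f=\sum_im_ie_Nm_i^*$. Thus
\[
f(x)=\sum_im_iE_N(m_i^*x)=\sum_iE_N(xm_i)m_i^*,
\]
and consequently
\begin{equation}\label{EqFrob}
\sum_if(xm_i)\ot m_i^*=\sum_im_i\ot f(m_i^*x),\qquad x\in M.
\end{equation}
The vector $\rho=\sum_im_i\ot m_i^*$ corresponds to $\sqrt d\,f\in L^2(M_1)$. So it is $N$-central, and the maps $x\mapsto x\ot\rho$ and $x\mapsto\rho\ot x$ have norm at most $\sqrt d$. The elements
\[
c=\sum_im_im_i^*,\qquad a=\sum_i\delta(m_i)m_i^*
\]
are images of $\rho$ under bimodule maps. They commute with $N$, so they are scalars by irreducibility. Moreover $c=d\,E_M(f)\geq1$.

For $x\in f(M)$, define
\begin{align*}
U_1(x)&=\sum_i\beta(x,m_i)\,m_i^*,& U_2(x)&=\sum_i\delta(m_i)\,g(m_i^*x),\\
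U_3(x)&=\sum_ig(xm_i)\,\delta(m_i^*),& U_4(x)&=\sum_i\beta(g(xm_i),m_i^*),
\end{align*}
and $\zeta(x)=\sum_ig(xm_i)\,m_i^*\in Q$. Each of these is obtained by applying bimodule maps to $x\ot\rho$ or $\rho\ot x$. For instance, $U_2(x)=\mu(\delta f\ot g\mu(f\ot f))(\rho\ot x)$. Multiplying the norms of the factors, we get the following bounds on $f\cH$:
\[
\|U_1\|\leq2d^{3/2}t,\quad\|U_2\|,\|U_3\|\leq d\epsilon\sqrt t,\quad\|U_4\|\leq2d\epsilon\sqrt t,\quad\|\zeta\|\leq d\epsilon.
\]

Equations \eqref{EqLeibniz} and \eqref{EqFrob} give
\begin{align*}
\sum_i\delta(xm_i)\,m_i^*&=c\,\delta(x)+ax-U_1(x),\\
\sum_i\delta(f(xm_i))\,m_i^*&=ax-U_2(x),\\
\sum_i\delta(g(xm_i))\,m_i^*&=\delta(\zeta(x))-U_3(x)+U_4(x).
\end{align*}
The first line is the sum of the other two, because $xm_i\in Q$. Hence $c\,\delta=\delta\zeta+U$ on $f\cH$, where $U=U_1-U_2-U_3+U_4$. Applying $f\delta^*$ yields $c\,fL=fL\zeta+f\delta^*U$ on $f\cH$. As $\|fL\|=t$ and $c\geq1$, it follows that
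\[
t\leq t\,d\epsilon+\sqrt t\,\bigl(2d^{3/2}t+4d\epsilon\sqrt t\bigr).
\]
Dividing by $t$ and using \eqref{EqEps} and $s\leq1$, we arrive at
\[
1\leq5d\epsilon+2d^{3/2}\sqrt t\leq22\,d^{3/2}\sqrt{t/s}.\qedhere
\]
\end{proof}

\begin{theorem}\label{ThmGap}
Let $P$ and $Q$ be intermediate subfactors of an irreducible inclusion of $\two$ factors with index $d<\infty$. Then every $\theta\in\Ang(P,Q)$ satisfies
\[
\sin\theta\geq(22\,d^{3/2})^{-d}.
\]
\end{theorem}

\begin{proof}
Let $p\in N'\cap M_1$ be a nonzero projection. By irreducibility $E_M(p)=\tr(p)$, and $E_M(p)\geq p/d$ by the Pimsner--Popa inequality \cite{PP}. So $\tr(p)\geq1/d$. Therefore $L$ has at most $d$ distinct positive eigenvalues. Applying Lemma \ref{LemRatio} to each of them in turn shows that the smallest one is at least $(484\,d^3)^{-d}$.
\end{proof}

Combining Theorems \ref{ThmAll} and \ref{ThmGap}, we obtain the following description.

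\begin{corollary}
For a nonempty set $S\subset(0,\pi/2)$, the following assertions are equivalent:
\begin{enumerate}
\item There is a number $d$ such that every element of $S$ is an angle of some irreducible quadrilateral of index at most $d$.
\item The same holds with quadrilaterals of hyperfinite factors.
\item $\inf S>0$.
\end{enumerate}
\end{corollary}

The quantitative bounds in the two theorems are far apart. We do not know the least index at which a given small angle occurs.

\end{document}
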